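\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand\R{\mathbb R}
\newcommand\cA{\mathcal A}
\newcommand\one{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[From the Bramson shift to the Brunet--Derrida speed]{The nonlocal Fisher-KPP equation with free boundaries: from the Bramson shift to the Brunet--Derrida speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du, Li and Zhou \cite{DLZ} determined the spreading speed $c_\mu$ of the nonlocal Fisher-KPP equation with free boundaries, and showed that this model turns into the Cauchy problem as the expansion coefficient $\mu$ tends to infinity. That limit does not commute with $t\to\infty$, since the Cauchy front has a logarithmic delay and the free boundary has none. For thin-tailed kernels we locate the front up to $o(1)$ by one explicit formula, valid as $t$ and $\mu$ tend to infinity at arbitrary relative rates. The front follows Bramson's law while $t=o(\ln^2\mu)$. It then passes, along a theta function, to uniform motion with speed $c_\mu$. We also prove that $c_\mu$ obeys the Brunet--Derrida law, and find the next term of its expansion.
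\end{abstract}

\maketitle

\section{Introduction}

We study the free boundary problem
\begin{equation}\label{fb}
\begin{cases}
u_t=d\,J*u-du+f(u), & t>0,\ x\in(g(t),h(t)),\\
u(t,x)=0, & t>0,\ x\notin(g(t),h(t)),\\
\displaystyle h'(t)=\mu\int_{g(t)}^{h(t)}\int_{h(t)}^{\infty}J(x-y)u(t,x)\,dy\,dx, & t>0,\\
\displaystyle g'(t)=-\mu\int_{g(t)}^{h(t)}\int_{-\infty}^{g(t)}J(x-y)u(t,x)\,dy\,dx, & t>0,\\
u(0,x)=u_0(x),\quad h(0)=-g(0)=h_0. &
\end{cases}
\end{equation}
It was proposed by Cao, Du, Li and Li \cite{CDLL}, after the local model of Du and Lin \cite{DL}, to describe a population that disperses by jumps and occupies the interval $(g(t),h(t))$. The constants $d,\mu,h_0$ are positive. The function $u_0$ is continuous on $\R$, satisfies $0<u_0\le1$ in $(-h_0,h_0)$, and vanishes elsewhere. With the labels of \cite{DLZ}, we assume:
\begin{description}
\item[(J)] $J$ is continuous, bounded, even and nonnegative, $J(0)>0$ and $\int_\R J=1$.
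\item[(f3)] $f\in C^1([0,\infty))$, $f(0)=f(1)=0$, $f>0$ in $(0,1)$, $r:=f'(0)>0>f'(1)$, and $f(u)/u$ is nonincreasing.
\end{description}
By \cite{CDLL}, problem \eqref{fb} has a unique global solution $(u_\mu,g_\mu,h_\mu)$, and $u_\mu$ increases with $\mu$. When $\mu$ is large, $u_\mu(t,\cdot)\to1$ locally uniformly as $t\to\infty$.

Du, Li and Zhou \cite{DLZ} proved that $h_\mu(t)/t$ then has a finite limit $c_\mu$ exactly when $J$ has a finite first moment. This limit is determined by the semi-wave problem
\begin{equation}\label{sw}
\begin{cases}
c\phi'+dJ*\phi-d\phi+f(\phi)=0\ \text{ for }x<0,\qquad \phi=0\ \text{ for }x\ge0,\\
\displaystyle \phi(-\infty)=1,\qquad c=\mu\int_0^\infty \bar J(s)\phi(-s)\,ds,
\end{cases}
\end{equation}
where $\bar J(s)=\int_s^\infty J$. They also related \eqref{fb} to the Cauchy problem
\begin{equation}\label{cauchy}
U_t=dJ*U-dU+f(U)\ \text{ in }(0,\infty)\times\R,\qquad U(0,\cdot)=u_0 .
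\end{equation}
If $J$ has an exponential moment, then \eqref{cauchy} has a monotone traveling wave $\phi_*(x-c_*t)$ of minimal speed, with $\phi_*(-\infty)=1$ and $\phi_*(+\infty)=0$. Its speed is
\[
c_*=\inf_{\zeta>0}\frac{\Lambda(\zeta)}{\zeta},\qquad \Lambda(\zeta):=d\int_\R J(z)e^{\zeta z}dz-d+r ;
\]
see \cite{W,Y}. We shall use the following results from \cite[Theorems 1.2, 2.7, 5.1, 5.3]{DLZ}.

\begin{proposition}\label{known}
Let {\bf (J)} and {\bf (f3)} hold, and let $J$ have an exponential moment.
\begin{itemize}
\item[(i)] Problem \eqref{sw} has a unique solution $(c_\mu,\phi_\mu)$ with $\phi_\mu$ nonincreasing, and $0<c_\mu<c_*$.
\item[(ii)] As $\mu\to\infty$, $c_\mu\to c_*$, and there are numbers $W_\mu\to\infty$ such that $\phi_\mu(\cdot-W_\mu)\to\phi_*$ uniformly.
\item[(iii)] As $\mu\to\infty$, $u_\mu$ increases to $U$ locally uniformly in $(0,\infty)\times\R$.
\end{itemize}
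\end{proposition}

In spite of (iii), the two models differ for large times. Du and Ni \cite{DN} showed that $h_\mu(t)-c_\mu t$ stays bounded for thin-tailed kernels. The front of $U$, on the other hand, lags behind $c_*t$ by a multiple of $\ln t$. This is Bramson's shift \cite{Br}, proved for compactly supported kernels by Graham \cite{G} and Roquejoffre \cite{R}. Proposition \ref{known} does not say how long \eqref{cauchy} approximates \eqref{fb}, how the logarithmic shift disappears, or how far $c_\mu$ is from $c_*$. We answer these three questions under the following conditions.
\begin{description}
\item[(J3)] $J(x)\le Ce^{-\lambda_0|x|}$ for some $C,\lambda_0>0$, and the infimum defining $c_*$ is attained at some $\lambda\in(0,\lambda_0)$.
\item[(f4)] $ru-f(u)\le Cu^{1+\alpha}$ on $[0,1]$ for some $C>0$ and $\alpha\in(0,1]$.
\end{description}
Compactly supported, Gaussian and Laplace kernels all satisfy {\bf (J3)}. Put
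\[
\sigma^2=\Lambda''(\lambda),\qquad L=\frac{\ln\mu}{\lambda},\qquad
\Theta_\pm(s)=2\pi^2\sum_{n\ge1}(\pm1)^{n-1}n^2e^{-(n^2-1)\pi^2s/2}.
\]
Both functions $\Theta_\pm$ are positive on $(0,\infty)$ and tend to $2\pi^2$ at infinity. The translate of $\phi_*$ and the constant $\gamma$ in our main theorem are those of Theorem \ref{thm2} below.

\begin{theorem}\label{thm1}
Assume {\bf (J)}, {\bf (J3)}, {\bf (f3)} and {\bf (f4)}. Then the limit
\[
Z:=\lim_{t\to\infty}\int_\R ye^{\lambda y}U(t,y+c_*t)\,dy
\]
exists and is positive, and the following statements hold.
\begin{itemize}
\item[(i)] Let
\[
X_\mu(t):=c_\mu t+\frac1\lambda\ln\Big[\frac{Z}{L^3}\,\Theta_+\Big(\frac{\sigma^2t}{L^2}\Big)\Big].
\]
Then
\[
\sup_{x\ge0}\big|u_\mu(t,x)-\phi_*(x-X_\mu(t))\big|\to0\quad\text{as }\min\{t,\mu\}\to\infty .
\]
\item[(ii)] For each $\epsilon>0$, as $\mu\to\infty$ and uniformly for $t\in[\epsilon L^2,\infty)$,
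\[
h_\mu(t)=c_\mu t+\frac1\lambda\ln\Big[\frac{\mu Z}{\gamma L^3}\,\Theta_-\Big(\frac{\sigma^2t}{L^2}\Big)\Big]+o(1).
\]
\end{itemize}
\end{theorem}

Reflecting $u_0$ gives the corresponding statements for $x\le0$ and $g_\mu$. The proof needs a sharp description of the semi-wave, which also gives its speed.

\begin{theorem}\label{thm2}
Assume {\bf (J)}, {\bf (J3)}, {\bf (f3)} and {\bf (f4)}.
\begin{itemize}
\item[(i)] One translate of $\phi_*$ satisfies $e^{\lambda x}\phi_*(x)=x+O(1)$ as $x\to+\infty$.
\item[(ii)] As $\mu\to\infty$, $\mu\phi_\mu$ converges locally uniformly to a nonincreasing function $\psi$. It vanishes for $x\ge0$, is positive for $x<0$, and satisfies
\begin{equation}\label{psi}
c_*\psi'+dJ*\psi-d\psi+r\psi=0\ \ (x<0),\qquad \int_0^\infty\bar J(s)\psi(-s)\,ds=c_*.
\end{equation}
Moreover $e^{\lambda x}\psi(x)=\gamma|x|+O(1)$ as $x\to-\infty$, for some $\gamma>0$.
\item[(iii)] With the constant $b$ given by \eqref{b},
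\begin{equation}\label{BD}
c_\mu=c_*-\frac{\pi^2\lambda\sigma^2}{2\big(\ln\mu+\lambda b+o(1)\big)^2}\qquad\text{as }\mu\to\infty .
\end{equation}
\end{itemize}
\end{theorem}

For $t\gg L^2$, Theorem \ref{thm1} places the front at $c_\mu t-\frac3\lambda\ln\ln\mu+O(1)$. Thus the Bramson shift stops growing at times of order $\ln^2\mu$. To describe the transition, let
\begin{equation}\label{E}
\mathcal E(s):=\sqrt{\tfrac\pi2}\,s^{3/2}e^{-\pi^2s/2}\Theta_+(s)=\sum_{j\in\mathbb Z}\Big(1-\frac{4j^2}{s}\Big)e^{-2j^2/s}.
\end{equation}
This is the probability that a standard Brownian excursion stays below $s^{-1/2}$; see \cite{Ch}.

\begin{corollary}\label{cor}
Under the same assumptions, let
\[
X_\infty(t)=c_*t-\frac3{2\lambda}\ln t+\frac1\lambda\ln\frac{\sqrt2\,Z}{\sqrt\pi\,\sigma^3}.
\]
Then $\sup_{x\ge0}|U(t,x)-\phi_*(x-X_\infty(t))|\to0$ as $t\to\infty$, and
\begin{equation}\label{lag}
X_\infty(t)-X_\mu(t)=-\frac1\lambda\ln\mathcal E\Big(\frac{\sigma^2t}{L^2}\Big)+O\Big(\frac t{L^3}\Big).
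\end{equation}
If $t_\mu\to\infty$ as $\mu\to\infty$, then $\sup_{x\ge0}|u_\mu(t_\mu,x)-U(t_\mu,x)|\to0$ if and only if $t_\mu=o(\ln^2\mu)$.
\end{corollary}

We now compare these results with earlier work. The leading correction in \eqref{BD} was predicted by Brunet and Derrida \cite{BD} for fronts whose growth is switched off at densities below $1/\mu$. Problem \eqref{fb} has no such cutoff, but its boundary condition keeps $u$ of order $1/\mu$ near $h(t)$. The Brunet--Derrida law has been proved for the local equation with a cutoff \cite{DPK,BDL}, for particle systems with selection \cite{BG1}, and for the equation with noise \cite{MMQ}. These are theorems about the speed, that is, about $t=\infty$. The picture of a sine-shaped leading edge relaxing over a time $L^2$ comes from the formal analysis in \cite{BD,BDMM}. It was used rigorously for branching Brownian motion with absorption in \cite{BBS2}. We know of no earlier theorem, for \eqref{fb} or for an equation with a cutoff, that locates the front uniformly in both parameters. The results on $\mu\to\infty$ for \eqref{fb} that we know of, in \cite{DLZ} and for systems in \cite{LLW}, are qualitative. The first assertion of Corollary \ref{cor} is a by-product; for compactly supported kernels see \cite{R}, and \cite{RZ} in higher dimensions.

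Theorem \ref{thm2} also bears on a question in probability. If $\phi^c$ denotes the semi-wave of speed $c$, then (ii) and (iii) say that, for fixed $x<0$ and $c\uparrow c_*$,
\[
\phi^c(x)=(1+o(1))\,\psi(x)\exp\Big(\lambda b-\pi\sigma\sqrt{\frac{\lambda}{2(c_*-c)}}\Big).
\]
For logistic $f$, the left side is the survival probability of a continuous-time branching random walk killed at a wall moving with speed $c$. Asymptotics of this form were predicted in \cite{DS} and proved for branching Brownian motion in \cite{BBS1}. For discrete-time branching random walks the exponent was found in \cite{GHS}, and in \cite{BG2} with a logarithmic error.

Several tools are borrowed. Testing against complex exponentials goes back to \cite{BBS2,BBD}, and the use of Laplace transforms for nonlocal waves follows \cite{CC}. Matching the leading edge with a traveling wave is in the spirit of \cite{NRR}. The barriers in Section 5 are of the type used in \cite{FM,DMZ,DLZ}. The main new point is that, in a weighted moving frame, both the nonlinearity and the free boundary are sinks of small total mass near the ends of $(0,L)$. A sine expansion then describes the leading edge with no prior lower bound on $h_\mu$. Kernels that violate {\bf (J3)} are not treated here.

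The paper has four more sections. Section 2 proves Theorem \ref{thm2}. Section 3 describes the leading edge of $u_\mu$ for $t=O(L^2)$, and Section 4 treats the boundary layers at its two ends. Section 5 covers all later times and completes the proofs of Theorem \ref{thm1} and Corollary \ref{cor}.

\section{The semi-wave for large $\mu$}

From now on {\bf (J)}, {\bf (J3)}, {\bf (f3)} and {\bf (f4)} are in force. The letters $C$ and $\nu$ denote positive constants that may change from line to line and do not depend on $t$ or $\mu$. Put $N(u)=ru-f(u)$. Then $0\le N(u)\le Cu^{1+\alpha}$ on $[0,1]$, $f'\le r$, and $(\theta-1)(\theta f(u)-f(\theta u))\ge0$ for $\theta,u\ge 0$. Fix a small $\kappa>0$ with
\[
\lambda+3\kappa<\lambda_0,\qquad (1+\alpha)(\lambda-\kappa)>\lambda+2\kappa,
\]
and put $\lambda_\pm=\lambda\pm\kappa$.

\subsection{The linearized operator}
Let $K(z)=dJ(z)e^{\lambda z}$ and $d_*=\int K$. Since $\Lambda'(\lambda)=\Lambda(\lambda)/\lambda=c_*$, we have
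\[
K(z)\le Ce^{-3\kappa|z|},\quad d_*=d-r+c_*\lambda,\quad \int zK=c_*,\quad \int z^2K=\sigma^2 .
\]
Hence
\[
\cA w:=K*w-d_*w+c_*w'=e^{\lambda y}\big(c_*\partial_y+dJ*{}-d+r\big)(e^{-\lambda y}w).
\]
This operator generates the semigroup $P_sw(y)=\mathbb E\,w(y-Y_s)$, where $Y_s+c_*s$ is a compound Poisson process with jump measure $K(z)dz$. The variable $Y_s$ has mean $0$ and variance $\sigma^2s$. With $\hat w(\omega)=\int we^{i\omega y}dy$, we have $\widehat{P_sw}=e^{s\Psi}\hat w$, where
\[
\Psi(\omega)=\int K(z)(e^{i\omega z}-1-i\omega z)\,dz=-\tfrac12\sigma^2\omega^2+O(|\omega|^3).
\]
Also $\re\Psi(\omega)<0$ for $\omega\ne0$.

Write $\Delta_c(\zeta)=\Lambda(\zeta)-c\zeta$ and $\tilde w(\zeta)=\int we^{\zeta y}dy$.

\begin{lemma}\label{green}
Let $\kappa$ be small enough and let $c<c_*$ be close to $c_*$. Then $\Delta_c$ has exactly two zeros $\lambda_c\pm i\omega_c$ in the strip $\lambda_-\le\re\zeta\le\lambda_+$. Here $\omega_c>0$, $\omega_c\to0$ as $c\to c_*$, and
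\begin{equation}\label{root}
\lambda_c=\lambda+O(\omega_c^2),\qquad c_*-c=\frac{\sigma^2\omega_c^2}{2\lambda}+O(\omega_c^4).
\end{equation}
Moreover there is a function $E$ with
\begin{equation}\label{Eest}
e^{\lambda_cx}E(x)=\frac{2\sin\omega_cx}{\sigma^2\omega_c}\one_{x>0}+O(1)\quad\text{uniformly in $x$ and $c$},
\end{equation}
such that $\varphi=E*(c\varphi'+dJ*\varphi-d\varphi+r\varphi)$ for every bounded Lipschitz function $\varphi$ vanishing near $+\infty$.
\end{lemma}

\begin{proof}
We have $\Delta_{c_*}(\lambda+i\omega)=\Psi(\omega)$, and $\Delta_c(\zeta)=-c\zeta+O(1)$ in the strip. So for small $\kappa$ the only zero of $\Delta_{c_*}$ there is the double zero $\lambda$. By Rouch\'e's theorem $\Delta_c$ has two zeros in the strip, and $|\Delta_c(\zeta)|\ge\nu|\zeta|$ on its edges. Near $\lambda$, the equation $\Lambda(\zeta)/\zeta=c$ reads $w(\zeta)^2=-2\lambda(c_*-c)/\sigma^2$, where $w(\zeta)=\zeta-\lambda+\cdots$ is a power series with real coefficients. Inverting this series gives \eqref{root}.

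Define
\[
E_\pm(x)=\frac1{2\pi i}\int_{\re\zeta=\lambda_\pm}\frac{e^{-\zeta x}}{\Delta_c(\zeta)}\,d\zeta .
\]
Since $1/\Delta_c=-1/(c\zeta)+O(|\zeta|^{-2})$, and the first term contributes $-c^{-1}\one_{x<0}$, we have $|E_\pm(x)|\le Ce^{-\lambda_\pm x}$. Take $E=E_-$. The formula for $\varphi$ holds because both sides have the same transform on $\re\zeta=\lambda_-$.

For $x\le0$, \eqref{Eest} follows from the bound on $E_-$. For $x>0$, put $\zeta_c=\lambda_c+i\omega_c$. The residue theorem gives $E_-=E_+-2\re[e^{-\zeta_cx}/\Delta_c'(\zeta_c)]$. As $\Delta_c'(\zeta_c)=i\sigma^2\omega_c(1+O(\omega_c))$, this yields \eqref{Eest}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Let $\mu$ be large. Write $c=c_\mu$, $\omega=\omega_c$, $\zeta_c=\lambda_c+i\omega$, $W=W_\mu$ and $\Phi=\phi_\mu(\cdot-W)$. On the whole line,
\[
c\Phi'+dJ*\Phi-d\Phi+r\Phi=\Sigma_0+\Sigma_1,\qquad \Sigma_0=N(\Phi),\quad \Sigma_1=d(J*\Phi)\one_{y>W}.
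\]
The last condition in \eqref{sw} says that $\int\Sigma_1=dc/\mu$. For $0<\re\zeta<\lambda_0$ we have $\Delta_c\tilde\Phi=\tilde\Sigma_0+\tilde\Sigma_1$. In particular
\begin{equation}\label{cancel}
\tilde\Sigma_0(\zeta_c)+\tilde\Sigma_1(\zeta_c)=0 .
\end{equation}

\emph{Step 1: bounds on real transforms.}
Choose $\delta>0$ such that $J\ge\nu$ on $[-3\delta,3\delta]$. The last condition in \eqref{sw} and monotonicity give $\phi_\mu(-\delta)\le C/\mu$. For $x\le-\delta$, integrating $-c\phi_\mu'+d\phi_\mu\ge dJ*\phi_\mu$ over $(x,x+\delta)$ with the factor $e^{-d\,\cdot/c}$ gives $\phi_\mu(x)\ge\nu\phi_\mu(x-\delta)$. So $\mu\phi_\mu$ is locally bounded, uniformly in $\mu$.

Let $\beta\in\{\lambda_-,\lambda_+\}$ and $\eta>0$. Splitting the next integral at a large value of $s$, we get
\[
\tilde\Sigma_1(\beta)=d\int_0^\infty\Phi(W-s)e^{\beta(W-s)}\int_s^\infty J(z)e^{\beta z}dz\,ds\le\eta\tilde\Phi(\beta)+C_\eta\frac{e^{\beta W}}\mu .
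\]
Since $\Phi\to\phi_*$, there is $y_\eta$ such that $\Sigma_0\le\eta\Phi$ for $y\ge y_\eta$ and large $\mu$. Thus $\tilde\Sigma_0(\beta)\le\eta\tilde\Phi(\beta)+C_\eta$. As $\Delta_c(\beta)\ge\Delta_{c_*}(\beta)>0$, a small $\eta$ yields
\begin{equation}\label{real}
\tilde\Phi(\beta)+\tilde\Sigma_1(\beta)\le C\big(1+e^{\beta W}/\mu\big),\qquad\beta=\lambda_\pm .
\end{equation}

\emph{Step 2: the two sinks have comparable size.}
Put $B_\mu=e^{\lambda_cW}/\mu$. We draw two consequences from \eqref{real}.

(A) Suppose $\mu\ge e^{\lambda_-W}$. Then $\tilde\Phi(\lambda_-)\le C$, so $\Phi\le Ce^{-\lambda_-y}$ by monotonicity. Hence $e^{\lambda_cy}\Sigma_0\le Ce^{-\kappa|y|}$, and
\[
\tilde\Sigma_0(\zeta_c)\to k_0:=\int N(\phi_*)e^{\lambda y}dy\in(0,\infty).
\]

(B) Suppose $\mu\le e^{\lambda_+W}$. Then the probability density $\frac\mu{dc}\Sigma_1(W+x)$ on $x>0$ has a bounded exponential moment of order $\lambda_+$. Since $\omega\to0$, both $|\tilde\Sigma_1(\zeta_c)|$ and $\tilde\Sigma_1(\lambda_c)$ lie between $\nu B_\mu$ and $CB_\mu$.

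If $\mu>e^{\lambda_+W}$ along a sequence, then (A) applies, while
\[
|\tilde\Sigma_1(\zeta_c)|\le e^{-(\lambda_+-\lambda_c)W}\tilde\Sigma_1(\lambda_+)\to0 .
\]
This contradicts \eqref{cancel}. If $\mu<e^{\lambda_-W}$ along a sequence, then (B) applies and $B_\mu\to\infty$, while for every $\eta>0$
\[
|\tilde\Sigma_0(\zeta_c)|\le C_\eta+\eta e^{(\lambda_c-\lambda_-)W}\tilde\Phi(\lambda_-)\le C_\eta+C\eta B_\mu .
\]
This also contradicts \eqref{cancel}. So (A) and (B) both apply for large $\mu$, and \eqref{cancel} gives $\nu\le B_\mu\le C$.

\emph{Step 3: the shape.}
Lemma \ref{green} gives $\Phi=E*(\Sigma_0+\Sigma_1)$. For $y\le W$, the sink $\Sigma_1$ sees only the error term in \eqref{Eest}. By Step 2,
\begin{equation}\label{shape}
e^{\lambda_cy}\Phi(y)=\frac{2\tilde\Sigma_0(\lambda_c)}{\sigma^2}\,\frac{\sin\omega y}\omega+O(1)\qquad\text{for }0\le y\le W .
\end{equation}
Letting $\mu\to\infty$ gives $e^{\lambda y}\phi_*(y)=2k_0y/\sigma^2+O(1)$ for $y\ge0$. All of this holds for any translate of $\phi_*$. From now on we take the one with $2k_0=\sigma^2$. This proves (i).

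Since $\Phi\ge0$, \eqref{shape} forces $\omega W\le\pi+O(\omega)$. Let $\bar y$ and $W+\bar x$ be the centers of mass of $e^{\lambda_cy}\Sigma_0$ and $e^{\lambda_cy}\Sigma_1$. By (A) and (B), $\bar y$ and $\bar x$ are bounded, and the arguments of the two terms in \eqref{cancel} are $\omega\bar y+O(\omega^2)$ and $\omega(W+\bar x)+O(\omega^2)$. They differ by an odd multiple of $\pi$, which must be $\pi$ itself. Thus
\begin{equation}\label{phase}
\pi/\omega=W+\bar x-\bar y+O(\omega).
\end{equation}
By \eqref{root}, $(\lambda_c-\lambda)W\to0$. Since $\nu\le B_\mu\le C$, it follows that $W=L+O(1)$.

\emph{Step 4: the limit at the free boundary.}
By \eqref{shape} and \eqref{phase},
\[
B_\mu e^{\lambda_cx}\mu\phi_\mu(x)=(1+o(1))\frac{\sin\omega|x|}{\omega}+O(1)\qquad\text{for }-W\le x\le0 .
\]
For $x\le-W$ we have $\mu\phi_\mu\le\mu\le Ce^{\lambda_c|x|}$. So $\mu\phi_\mu(x)\le C(1+|x|)e^{\lambda_c|x|}$ for all $x\le0$, and \eqref{sw} bounds $\mu\phi_\mu'$ locally. Along a subsequence, $B_\mu\to1/\gamma$ and $\mu\phi_\mu\to\psi$. The limit is nonincreasing, solves \eqref{psi}, and satisfies $e^{\lambda x}\psi=\gamma|x|+O(1)$ for $x\le0$. If $\psi$ vanished on a maximal interval $[x_0,0]$ with $x_0<0$, then \eqref{psi} would give $J*\psi=0$ just to the right of $x_0$. This is impossible, so $\psi>0$ on $(-\infty,0)$.

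Let $(\psi_1,\gamma_1)$ and $(\psi_2,\gamma_2)$ be two such limits, and put $w=e^{\lambda x}|\psi_1/\gamma_1-\psi_2/\gamma_2|$. This function is bounded, vanishes for $x\ge0$, and satisfies $\cA w\ge0$ almost everywhere. Hence $w\le P_sw$ for all $s$. Letting $s\to\infty$, the central limit theorem gives $w\le\frac12\sup w$, so $w=0$. The second condition in \eqref{psi} then gives $\gamma_1=\gamma_2$. This proves (ii), and also
\begin{equation}\label{W}
W=L-\lambda^{-1}\ln\gamma+o(1).
\end{equation}

Finally $\bar x$ and $\bar y$ converge, by dominated convergence. So $\pi/\omega=L+b+o(1)$, where
\begin{equation}\label{b}
b=\frac{\int_0^\infty xe^{\lambda x}J*\psi\,dx}{\int_0^\infty e^{\lambda x}J*\psi\,dx}-\frac{\int_\R ye^{\lambda y}N(\phi_*)\,dy}{\int_\R e^{\lambda y}N(\phi_*)\,dy}-\frac{\ln\gamma}\lambda .
\end{equation}
Together with \eqref{root} this proves (iii). \qed

\subsection{Further estimates}
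Put $V(z)=\gamma^{-1}e^{-\lambda z}\psi(-z)$. Then $V=0$ for $z\le0$, $V>0$ and $V=z+O(1)$ for $z>0$, and $e^{\lambda z}V$ is nondecreasing. For any $a$, the function $V(a-y)$ is annihilated by $\cA$ in $\{y<a\}$.

\begin{lemma}\label{zones}
As $\mu\to\infty$, uniformly in the stated ranges,
\begin{align*}
\Phi(y)&=(1+o(1))\phi_*(y), && y\le L^{9/10},\\
e^{\lambda y}\Phi(y)&=(1+o(1))\tfrac L\pi\sin\tfrac{\pi y}L, && L^{1/2}\le y\le L-L^{1/2},\\
e^{\lambda y}\Phi(y)&=(1+o(1))V(W-y)+o(1), && y\ge L-L^{9/10}.
\end{align*}
\end{lemma}

\begin{proof}
Fix a large $B$. For $B\le y\le W-B$ the three formulas hold with relative error $O(1/B)+o(1)$, by \eqref{shape} and $\pi/\omega=L+O(1)$. For $y\le B$ use $\Phi\to\phi_*$. For $y\ge W-B$ use $\mu\phi_\mu\to\psi$ and \eqref{W}.
\end{proof}

\begin{lemma}\label{steep}
Let $\eta\in(0,1)$. For large $\mu$ we have $1-\Phi(y)\le e^{\nu y}$ on $\R$, and
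\[
|\phi_\mu'(x)|\ge\nu_\eta\max\{\phi_\mu(x),1/\mu\}\quad\text{if $x<0$ and }\phi_\mu(x)\le1-\eta .
\]
\end{lemma}

\begin{proof}
For $y\le0$ we have $f(\Phi)\ge k(1-\Phi)$, with $k>0$ independent of $\mu$. For small $\nu$, the function $w=1-\Phi-e^{\nu y}$ therefore satisfies $cw'+d(J*w-w)\ge kw$ in $y<0$. Also $w\le0$ for $y\ge0$ and $w(-\infty)=0$. So $w$ has no positive maximum, and $w\le0$.

Let $q=-\phi_\mu'\ge0$. Differentiating \eqref{sw} gives $q'\le Cq$ for $x<0$. Hence $q(x+s)\le e^{Cs}q(x)$ for $s\ge0$. By \eqref{sw} and monotonicity, for any $D>0$,
\begin{align*}
cq(x)&\ge f(\phi_\mu(x))-d\bar J(D)\phi_\mu(x)-d[\phi_\mu(x)-\phi_\mu(x+D)]\\
&\ge\Big(\frac{f(1-\eta)}{1-\eta}-d\bar J(D)\Big)\phi_\mu(x)-dDe^{CD}q(x).
\end{align*}
A large $D$ gives $q\ge\nu_\eta\phi_\mu$. For $x\le-1$ we have $\phi_\mu(x)\ge\nu/\mu$, because $\psi(-1)>0$. For $-1<x<0$ we have $q(x)\ge\nu q(0^-)=\nu\frac dc(J*\phi_\mu)(0)$, and $\mu(J*\phi_\mu)(0)\to(J*\psi)(0)>0$.
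\end{proof}

\section{The leading edge up to times of order $\ln^2\mu$}

\subsection{Sinks and moments}
Let $\mu\in[1,\infty]$ and $u=u_\mu$, where $u_\infty=U$. Put
\[
y=x-c_*t,\qquad v(t,y)=e^{\lambda y}u(t,x),\qquad \ell(t)=h_\mu(t)-c_*t .
\]
On the whole line, $v_t=\cA v-S$ with $S=S_0+S_1\ge0$, where
\[
S_0=e^{\lambda y}\big[N(u)+d(J*u)\one_{x\le g_\mu(t)}\big],\qquad S_1=(K*v)\one_{y\ge\ell(t)} .
\]
For $\mu=\infty$ the two terms with indicators are absent. Here and below $\partial_t-c_*\partial_y$ means the derivative along the lines $y+c_*t=\text{const}$, on which our functions are locally Lipschitz. We have
\begin{gather}
v(t)=P_{t-s}v(s)-\int_s^tP_{t-\tau}S(\tau)\,d\tau,\label{duh}\\
\ell'=-c_*+\mu e^{-\lambda\ell}\int_0^\infty\bar J(z)e^{\lambda z}v(t,\ell-z)\,dz.\label{ell}
\end{gather}
We use the notation
\begin{gather*}
m_k(t)=\int y^kv(t,y)\,dy,\qquad \varrho(y)=\min\{|y|,|y-L|\},\\
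L'=L-\tfrac{20}\lambda\ln L,\qquad S^\flat=S_1\one_{y\le L'} .
\end{gather*}
In this section and the next, constants may depend on the parameter $M>1$.

\begin{lemma}\label{sinks}
\begin{itemize}
\item[(i)] We have $v+S\le C\min\{1,e^{\lambda y}\}$ and $S_0\le Ce^{-\kappa|y|}$. For finite $\mu$, $\ell\le L+C$ and $S_1\le Ce^{-\kappa(y-L)}$.
\item[(ii)] For $t\ge2$,
\[
m_0(t)\le Ct^{-1/2}\ln t,\qquad \int_t^\infty\!\!\int(1+|y|)S_0\le Ct^{-1/2}\ln^2t .
\]
\item[(iii)] For large finite $\mu$,
\[
\int_0^{ML^2}\!\!\!\int(1+\varrho)S^\flat\le CL^{-16},\qquad \int_0^{ML^2}\!\!\!\int(1+\varrho)S_1\le CL^{-1}\ln^2L .
\]
\end{itemize}
\end{lemma}

Before the proof we record two facts on $P_s$. First, $\mathbb Ee^{\theta Y_s}\le e^{Cs\theta^2}$ for $|\theta|\le\kappa$. So
\begin{equation}\label{tail}
\mathbb E\,e^{\kappa|Y_s|/\sqrt{t_0}}\le C\qquad\text{for }0\le s\le t_0,\ t_0\ge1 .
\end{equation}
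Second, let $p_s$ be the density of $Y_s$ on the event that at least two jumps occur. The complementary event has probability at most $Ce^{-\nu s}$. Fix $\omega_0>0$ such that $\re\Psi\le-\sigma^2\omega^2/4$ for $|\omega|\le\omega_0$. Since $\sup_{|\omega|\ge\omega_0}|\hat K|<d_*$,
\begin{equation}\label{ps}
\hat p_s=e^{s\Psi}+O(e^{-\nu s})\ \text{ for }|\omega|\le\omega_0,\qquad |\hat p_s|\le Ce^{-\nu s}|\hat K|^2\ \text{ for }|\omega|\ge\omega_0 .
\end{equation}
As $K\in L^2$, this gives $p_s\le Cs^{-1/2}$ for $s\ge1$.

\begin{proof}[Proof of Lemma \ref{sinks}]
(i) By \eqref{duh}, $v\le\|v(0)\|_\infty$. Also $u\le1$ and $S\le rv+K*v$. This gives the first bound. For $y\ge0$ we have $S_0=e^{\lambda y}N(u)\le Ce^{-\alpha\lambda y}v$, which gives the second. By \eqref{ell}, $\ell'\le-c_*+Ce^{\lambda(L-\ell)}$, so $\ell\le L+C$. The bound on $S_1$ now follows from the decay of $K$.

(ii) The semigroup preserves the zeroth and first moments. Integrate \eqref{duh} against $y+A$ with $A=\frac2\lambda\ln t$. By (i), the region $y<-A$ contributes $O(1)$. Hence
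\begin{equation}\label{first}
\int(y+A)_+v(t)+\int_0^t\!\!\int(y+A)_+S\le C\ln t .
\end{equation}
Moreover $v(t)\le P_{t/2}v(t/2)\le Ct^{-1/2}m_0(t/2)+Ce^{-\nu t}$. Split the integral $m_0(t)$ at $y=-A$ and at $y=-A+\eta\sqrt t$, with $\eta$ small and fixed. This gives
\[
m_0(t)\le\tfrac14m_0(t/2)+Ct^{-1/2}\ln t .
\]
Since $m_0\le m_0(0)$, iteration proves the bound on $m_0$.

Next, \eqref{duh} gives $\int_t^\infty\!\int S\le m_0(t)$. Splitting at $|y|=\frac4\kappa\ln t$ and using (i), we get $\int_t^{2t}\!\int(1+|y|)S_0\le Ct^{-1/2}\ln^2t$. Now sum over dyadic intervals.

(iii) The free boundary condition says that $\int e^{-\lambda y}S_1\,dy=dh_\mu'/\mu$. For $y\le L'$ we have $(1+\varrho)e^{\lambda y}\le C\mu L^{-19}$, and $h_\mu(ML^2)\le CL^2$ by (i). This proves the first bound. By \eqref{first}, the mass of $S_1$ in $\{y\ge L',\ t\le ML^2\}$ is at most $CL^{-1}\ln L$. On $L'\le y\le L+\frac8\kappa\ln L$ we have $\varrho\le C\ln L$. By (i), the region $y\ge L+\frac8\kappa\ln L$ contributes $O(L^{-2})$.
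\end{proof}

\begin{lemma}\label{Z}
For $\mu=\infty$, the limit $Z=\lim_{t\to\infty}m_1(t)$ exists and is positive.
\end{lemma}

\begin{proof}
We have $m_1'=-\int yS_0$, so the limit exists by Lemma \ref{sinks}(ii). Parts (i) and (ii) of that lemma also give $\int_{y<0}|y|v(t)\to0$.

For $B>0$, let $\chi(y)=e^{-\kappa(y-B)}-1+\kappa(y-B)$ for $y\ge B$, and $\chi=0$ otherwise. This function is $C^1$ and convex. Hence
\[
\cA^*\chi(y)=\int K(z)[\chi(y+z)-\chi(y)-z\chi'(y)]\,dz\ge\nu e^{-\kappa(y-B)}\one_{y\ge B},
\]
with $\nu$ independent of $B$. On the other hand $S\chi\le Ce^{-\alpha\lambda y}v\chi$, and $\alpha\lambda>3\kappa$. So for large $B$ we have $S\chi\le v\cA^*\chi$, and $\int v\chi$ is nondecreasing in $t$. Since $J(0)>0$, $v(1,\cdot)$ is positive everywhere. As $\chi\le\kappa y_+$, we conclude that $\kappa Z\ge\int v(1)\chi>0$.
\end{proof}

\subsection{The sine expansion}
Let $\mu$ be finite and $\omega_n=n\pi/L$. Define
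\[
G(t,y)=\frac2L\sum_{n\ge1}\omega_ne^{-\sigma^2\omega_n^2t/2}\sin\omega_ny
=\sqrt{\frac2\pi}\sum_{j\in\mathbb Z}\frac{y+2jL}{\sigma^3t^{3/2}}\,e^{-(y+2jL)^2/(2\sigma^2t)} .
\]
This is the normal derivative, at the left endpoint, of the Dirichlet heat kernel of $\frac{\sigma^2}2\partial_y^2$ on $(0,L)$. Its boundary slopes, multiplied by $Z$, are
\begin{equation}\label{k}
k_+(t):=ZG_y(t,0),\quad k_-(t):=-ZG_y(t,L),\qquad k_\pm=\frac Z{L^3}e^{-\pi^2s/2}\Theta_\pm(s),
\end{equation}
where $s=\sigma^2t/L^2$. The two series for $G$ also give the identity in \eqref{E}.

By the Hopf lemma, $G>0$ in $(0,L)$ and $k_\pm>0$. The function $tG$ depends only on $y/\sqrt t$ and $L/\sqrt t$. It is smooth in the first variable, and depends continuously on the second, with its derivatives, up to $L/\sqrt t=\infty$. This gives the following facts for $t\le ML^2$.
\begin{itemize}
\item $G\ge\nu\varrho(y)t^{-3/2}$ for $0\le y\le\min\{L,M\sqrt t\}$.
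\item $\nu\le t^{3/2}k_+(t)\le C$, and $ZG(\tau,y)/(k_+(t)y)\to1$ when $\tau/t\to1$ and $y/\sqrt t\to0$.
\item If also $t\ge L^2/M$, then $\nu\le L^3k_-(t)\le C$, and $ZG(\tau,L-z)/(k_-(t)z)\to1$ when $\tau/t\to1$ and $z/L\to0$.
\end{itemize}
Put
\[
D_M(t)=\{y\in(0,L):\ \varrho(y)\ge t^{2/5}/M,\ y\le M\sqrt t\}.
\]

\begin{proposition}\label{edge}
Fix $M>1$. As $\min\{t,\mu\}\to\infty$ with $t\le ML^2$,
\[
v(t,y)=(1+o(1))ZG(t,y)\qquad\text{uniformly for }y\in D_M(t).
\]
\end{proposition}

\begin{proof}
Let $t_0=t^{3/4}$ and $v^*=p_{t_0}*v(t-t_0,\cdot)$. We first prove the statement for $v^*$.

\emph{Step 1: reduction to low frequencies.}
Poisson's summation formula gives
\begin{equation}\label{poisson}
\sum_{j\in\mathbb Z}\big[v^*(y+2jL)-v^*(2jL-y)\big]=\frac2L\sum_{n\ge1}\sin(\omega_ny)\im\widehat{v^*}(\omega_n).
\end{equation}
By Lemma \ref{sinks}(i) and \eqref{tail}, $v^*(z)\le C\exp(-\kappa\dist(z,[0,L])/\sqrt{t_0})$. Since $t^{2/5}/\sqrt{t_0}=t^{1/40}$, the left side of \eqref{poisson} equals $v^*(y)+O(t^{-8})$ for $y\in D_M(t)$.

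Parseval's identity for the $2L$-periodization of $K$ gives $L^{-1}\sum_n|\hat K(\omega_n)|^2\le C$. So by \eqref{ps}, the terms with $\omega_n>\omega_0$ contribute $O(t^{-8})$. The same is true in the series for $G$.

\emph{Step 2: the low frequencies.}
Fix $t_1\ge2$, and let $\omega=\omega_n\le\omega_0$. By \eqref{duh} and \eqref{ps},
\[
\widehat{v^*}(\omega)=e^{(t-t_1)\Psi}\hat v(t_1,\omega)-\int_{t_1}^{t-t_0}e^{(t-\tau)\Psi}\hat S(\tau,\omega)\,d\tau+O(e^{-\nu t_0}).
\]
Since $e^{i\omega L}=\pm1$ and $\im\Psi=O(\omega^3)$, for all $z\in\R$ and $s\ge0$ we have
\begin{equation}\label{im}
\big|\im\big[e^{s\Psi}e^{i\omega z}\big]\big|\le e^{-\sigma^2s\omega^2/4}\big(\omega\varrho(z)+Cs\omega^3\big)\le C\omega(1+\varrho(z))e^{-\nu s\omega^2}.
\end{equation}
Next, $\hat v(t_1,\omega)=m_0(t_1)+i\omega m_1(t_1)+O(\omega^2m_2(t_1))$. The moments at time $t_1$ are bounded uniformly in $\mu$, because $u_\mu\le U$. Therefore, for $t\ge4t_1$,
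\begin{align*}
\im\big[e^{(t-t_1)\Psi}\hat v(t_1,\omega)\big]={}&m_1(t_1)\,\omega e^{-\sigma^2\omega^2t/2}\\
&+O\big((m_0(t_1)\omega+C_{t_1}\omega^2)e^{-\nu t\omega^2}\big).
\end{align*}

We insert these estimates in \eqref{poisson}. We use $|\sin\omega_ny|\le\min\{1,\omega_n\varrho(y)\}$, and $L^{-1}\sum_n\omega_n^ke^{-\nu s\omega_n^2}\le Cs^{-(k+1)/2}$ for $s\le ML^2$. We also split the time integral at $t/2$. With $Q(\tau)=\int_\tau^t\!\int(1+\varrho)S$, the result is
\[
|v^*(y)-m_1(t_1)G(t,y)|\le C\frac{\varrho(y)}{t^{3/2}}\Big[m_0(t_1)+Q(t_1)+\frac{C_{t_1}}{\sqrt t}\Big]+\frac{CQ(t/2)}{t_0}+\frac C{t^{8}} .
\]
Lemma \ref{sinks} gives $m_0(\tau)+Q(\tau)\le C\tau^{-1/2}\ln^2\tau$ for $2\le\tau\le t\le ML^2$. So the last two terms are $O(t^{-5/4}\ln^2t)$, whereas $G\ge\nu\varrho(y)t^{-3/2}\ge\nu t^{-11/10}$ on $D_M(t)$.

By Proposition \ref{known}(iii), $m_1(t_1)$ tends to its value for $U$ as $\mu\to\infty$. Let first $\min\{t,\mu\}\to\infty$, and then $t_1\to\infty$. By Lemma \ref{Z}, $v^*=(1+o(1))ZG$ on $D_M(t)$.

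\emph{Step 3: from $v^*$ to $v$.}
By \eqref{duh},
\[
v(t)=v^*-\int_{t-t_0}^tP_{t-\tau}S(\tau)\,d\tau+O(e^{-\nu t_0}).
\]
For $y\in D_M(t)$ we have $L'-y\ge t^{2/5}/(2M)$. Indeed, if $L\le2M\sqrt t$ then $L-L'=O(\ln t)$, and otherwise $L'-y\ge L/4$. So by Lemma \ref{sinks}(i) and \eqref{tail}, the contribution of $S-S^\flat$ at $y$ is $O(t^{-8})$. By Lemma \ref{sinks}(iii), the contribution of $S^\flat$ has $L^1$ norm $O(t^{-8})$. Hence $v(t,\cdot)$ has a positive integral over every unit interval in $D_M(t)$, and so $\ell(t)\ge\max D_M(t)-1$.

This holds for every $M$. Applying it with $4M$ at the times $\tau\in[t-t_0,t]$, we find that $\ell(\tau)\ge y+t^{2/5}/(2M)$ for all $y\in D_M(t)$. Since $S^\flat(\tau)$ vanishes to the left of $\ell(\tau)$, its contribution at $y$ is also $O(t^{-8})$, by \eqref{tail}.
\end{proof}

\section{The two boundary layers}

We now carry Proposition \ref{edge} to the front and to the free boundary. The tool is that an interval of length $R$ forgets its initial data after a time much longer than $R^2$.

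\begin{lemma}\label{forget}
Let $R\ge1$, $B,\epsilon_0\ge0$, and let $I$ be an open interval of length at most $4R$. Suppose that, for $0\le\tau\le T$, a function $w\ge0$ satisfies
\begin{itemize}
\item[(a)] $w\le B(1+\dist(y,I))$ for all $y$;
\item[(b)] $w\le\epsilon_0$ if $y\notin I$ and $\dist(y,I)\le R$;
\item[(c)] $w_\tau\le\cA w+\epsilon_0$ in $I$.
\end{itemize}
Then $w(T,y)\le CBe^{-\nu T/R^2}+C(1+T)(\epsilon_0+Be^{-\nu R})$ for $y\in I$.
\end{lemma}

\begin{proof}
We may assume that $I$ is centered at $0$. Since $\cA(y^2)=\sigma^2$, the function
\[
\bar w=\epsilon_0+\tfrac17B\,e^{-\sigma^2\tau/(16R^2)}(16-y^2/R^2)
\]
satisfies $\bar w_\tau\ge\cA\bar w$. Let $z=(w-\bar w)_+$. It vanishes in $I$ at $\tau=0$, it vanishes on the set in (b), and $z\le CB(1+y^2)$ elsewhere outside $I$. Along the lines $y+c_*\tau=\text{const}$, while they are in $I$,
\[
\frac{dz}{d\tau}\le-d_*z+d_*\sup_Iz(\tau,\cdot)+\epsilon_0+CBe^{-\nu R}.
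\]
Gronwall's inequality gives $\sup_Iz(T,\cdot)\le T(\epsilon_0+CBe^{-\nu R})$.
\end{proof}

We use the lemma with $R=t^{2/5}$, $t^{5/6}\le T\le t$, $B\le C$ and $\epsilon_0\le Ce^{-\nu R}$. Its conclusion is then $w\le t^{-8}$ for large $t$.

\subsection{The front}

\begin{proposition}\label{front}
Fix $M>1$ and let $\xi(t)=\lambda^{-1}\ln k_+(t)$. As $\min\{t,\mu\}\to\infty$ with $t\le ML^2$,
\[
u_\mu(t,x)=(1+o(1))\,\phi_*(x-c_*t-\xi(t))\quad\text{uniformly for }0\le x\le c_*t+2t^{2/5}.
\]
\end{proposition}

\begin{proof}
Let $\epsilon\in(0,1)$, $R=t^{2/5}$ and $\xi=\xi(t)$. Note that $\xi=-\frac3{2\lambda}\ln t+O(1)$. Put
\[
v_\pm(y)=(1\pm\epsilon)e^{\lambda y}\phi_*(y-\xi).
\]
For $y\in[2R,3R]$, Theorem \ref{thm2}(i) gives $v_\pm=(1\pm\epsilon+o(1))k_+(t)y$. By Proposition \ref{edge}, $v_-\le v(\tau,\cdot)\le v_+$ there for all $\tau\in[t-t^{5/6},t]$. In particular $\ell(\tau)>3R$, so $u$ solves the first equation of \eqref{fb} for $y\in I:=(-R,2R)$.

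The functions $(1\pm\epsilon)\phi_*(x-c_*\tau-\xi)$ are an upper and a lower solution of that equation. Since $f'\le r$, both $w=(v-v_+)_+$ and $w=(v_--v)_+$ satisfy $w_\tau\le\cA w$ in $I$. They are at most $2e^{-\lambda R}$ for $y\le-R$. Lemma \ref{forget} gives
\[
v_--t^{-8}\le v(t,\cdot)\le v_++t^{-8}\quad\text{in }I .
\]
For fixed $B$ and $y\ge\xi-B$ we have $v_\pm\ge\nu_Bt^{-3/2}$. So the assertion holds on $\xi-B\le y\le2R$, for every $B$.

It remains to show that $u$ is close to $1$ further back. Let $\chi(x)=(1-\epsilon)\cos\frac{\pi x}{2B}$ for $|x|<B$, and $\chi=0$ elsewhere. For $|x|<B$,
\[
J*\chi\ge\chi\int_{-B}^BJ(z)\cos\frac{\pi z}{2B}\,dz,\qquad f(\chi)\ge\frac{f(1-\epsilon)}{1-\epsilon}\chi .
\]
So $\chi$ is a stationary lower solution on $(-B,B)$ when $B$ is large. As the range of $u$ only expands, $u(\tau,\cdot)\ge1-\epsilon$ on $[x-B,x+B]$ implies $u(t,x)\ge1-\epsilon$ for all $t\ge\tau$.

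Enlarge $B$ so that $\phi_*(-B)\ge1-\epsilon/2$. By the first part of the proof, the last observation applies to $x=c_*\tau+\xi(\tau)-2B$ for all $\tau\in[T_\epsilon,t]$, with $T_\epsilon$ independent of the large parameter $\mu$. Hence $u(t,x)\ge1-\epsilon$ for $C_\epsilon\le x\le c_*t+\xi(t)-2B$. On $[0,C_\epsilon]$ we use $u_\mu\ge u_{\mu_0}$, where $\mu_0$ is fixed so large that $u_{\mu_0}\to1$ locally uniformly.
\end{proof}

\subsection{The free boundary}

\begin{proposition}\label{boundary}
Fix $M>1$ and $\epsilon\in(0,1)$. Let $\mu$ be large, $L^2/M\le t\le ML^2$, and $\ell_*=\lambda^{-1}\ln(\mu k_-(t)/\gamma)$. Then $|\ell(t)-\ell_*|\le\epsilon$, and for $y>L-2t^{2/5}$,
\[
(1-\epsilon)V(\ell_*-\epsilon-y)-L^{-1}\le\frac{v(t,y)}{k_-(t)}\le(1+\epsilon)V(\ell_*+\epsilon-y)+L^{-1}.
\]
\end{proposition}

\begin{proof}
Write $k=k_-(t)$, which is of order $L^{-3}$, and $R=t^{2/5}$. Note that $\ell_*=L+O(\ln L)$. All times below lie in $[t-t^{9/10},t]$. The function
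\[
F(z_0)=\int_0^\infty\bar J(z)e^{\lambda z}V(z+z_0)\,dz
\]
is continuous, and $F(0)=c_*/\gamma$ by \eqref{psi}. Choose $\eta\in(0,\epsilon/2)$ such that
\[
e^{-\lambda\epsilon/4}\le(1\pm\eta)F(z_0)/F(0)\le e^{\lambda\epsilon/4}\qquad\text{for }|z_0|\le\eta .
\]

\emph{Step 1: comparison with a fixed wall.}
Let $a=L+O(\ln L)$ and $I=(L-2R,a)$. By Proposition \ref{edge}, $v=(1+o(1))kV(a-y)$ on $[L-3R,L-2R]$. Also $S_0\le Ce^{-\nu L}$ in $I$. We apply Lemma \ref{forget} to the positive parts of $v-(1+\eta)kV(a-y)$ and of $(1-\eta)kV(a-y)-v$. For $\tau\in[\tau_1+t^{5/6},t]$ and $y>L-2R$, this gives
\begin{align}
\ell\le a\text{ on }[\tau_1,t]\ &\Longrightarrow\ v(\tau,y)\le(1+\eta)kV(a-y)+t^{-8},\label{up}\\
\ell\ge a\text{ on }[\tau_1,t]\ &\Longrightarrow\ v(\tau,y)\ge(1-\eta)kV(a-y)-t^{-8}.\label{down}
\end{align}

\emph{Step 2: rough bounds on $\ell$.}
We know that $\ell\le L+C$. For a lower bound, let $v^\flat(\tau)=v(\tau)+\int_0^\tau P_{\tau-s}S^\flat(s)\,ds$. Then $v^\flat\ge v$ and $\|v^\flat-v\|_{L^1}\le CL^{-16}$. Moreover $v^\flat_\tau=\cA v^\flat-S_0$ for $y<L'$, wherever the free boundary may be. So the conclusion of \eqref{down} holds for $v^\flat$, with $a=L'$ and $\tau_1=t-t^{9/10}$. It follows that $\int_{L'-1}^{L'}v(\tau,y)\,dy>0$. Hence $\ell(\tau)\ge L'-1$ for $\tau\ge t-t^{9/10}+t^{5/6}$.

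\emph{Step 3: moving the wall.}
Suppose that $\ell\le a$ on $[\tau_1,t]$, where $a\ge\ell_*+\epsilon$. Let $\tau\ge\tau_1+t^{5/6}$ be a time at which $\ell\ge a-\eta$. We insert \eqref{up} in \eqref{ell}; the part $z\ge R$ of the integral there is $O(e^{-\nu R})$. Since $\mu k=\gamma e^{\lambda\ell_*}$ and $\ell-\ell_*\ge\epsilon/2$,
\[
\ell'\le-c_*+c_*e^{-\lambda(\ell-\ell_*)}\Big[(1+\eta)\frac{F(a-\ell)}{F(0)}+o(1)\Big]\le-\nu_\epsilon .
\]
So $\ell\le a-\eta$ on $[\tau_1+2t^{5/6},t]$.

In the same way, suppose that $\ell\ge a$ on $[\tau_1,t]$, where $a\le\ell_*-\epsilon$. Then \eqref{down} gives $\ell'\ge\nu_\epsilon$ whenever $\tau\ge\tau_1+t^{5/6}$ and $\ell\le a+\eta$. So $\ell\ge a+\eta$ on $[\tau_1+2t^{5/6},t]$.

Starting from Step 2, we reach $|\ell-\ell_*|\le\epsilon$ after $O(\ln L)$ such moves. They take a total time $O(t^{5/6}\ln L)=o(t^{9/10})$. A last application of \eqref{up} and \eqref{down}, with $a=\ell_*\pm\epsilon$, completes the proof.
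\end{proof}

\section{Spreading at all later times}

We first show that a solution which is close to the semi-wave stays close to it, with constants that do not depend on $\mu$.

\begin{lemma}\label{stable}
There are $\delta_*,C_*,\mu_*>0$ with the following property. Let $\delta_0\in(0,\delta_*)$, $x_0\in\R$ and $T\ge L^2$, and let $\mu\ge\mu_*$ be large, depending on $\delta_0$. Let $H\ge\frac23c_*T$. Suppose that the inequalities
\begin{equation}\label{trap}
(1-\delta)\phi_\mu\big(|x-x_0|-H(t)+\delta\big)\le u_\mu(t,x)\le(1+\delta)\phi_\mu\big(|x-x_0|-H(t)-\delta\big),
\end{equation}
where $H(t)=H+c_\mu(t-T)$, hold on $\R$ for $t=T$ and $\delta=\delta_0$. Then they hold for all $t\ge T$ with $\delta=C_*\delta_0$.
\end{lemma}

\begin{proof}
Take $x_0=0$, and write $\phi=\phi_\mu$ and $c=c_\mu$. Choose $\eta,k>0$ such that $f'\le-k$ on $[1-2\eta,1+\eta]$, and let $\delta_*\le\min\{\eta,1/2\}$. Define
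\[
\delta(t)=\delta_0e^{-\beta(t-T)},\qquad u^\pm=(1\pm\delta(t))\,\phi(|x|-h^\pm(t)),
\]
where $(h^\pm)'=c\pm B\delta(t)$ and $h^\pm(T)=H\pm\delta_0$. We shall fix a small $\beta\le k/2$ and then a large $B\ge2c_*$. We then take $\delta_*$ so small that $h^-\ge c_*t/2$. By symmetry it is enough to consider $0\le x<h^\pm$.

Since $\phi(|x|-h^+)\le\phi(x-h^+)$ on $\R$, \eqref{sw} gives
\[
u^+_t-dJ*u^++du^+-f(u^+)\ge-\beta\delta\phi+B\delta|\phi'|+\big[(1+\delta)f(\phi)-f((1+\delta)\phi)\big].
\]
The bracket is nonnegative, and it is at least $k\delta\phi$ where $\phi\ge1-\eta$. Where $\phi\le1-\eta$, Lemma \ref{steep} gives $B|\phi'|\ge\beta\phi$ for large $B$. So the right side is nonnegative. Also
\[
\mu\int_0^\infty\bar J(s)u^+(t,h^+-s)\,ds\le(1+\delta)c\le(h^+)'.
\]

For $u^-$, replacing $\phi(|\cdot|-h^-)$ by $\phi(\cdot-h^-)$ changes the convolution at $x\ge0$ by at most $1-\phi(-h^-/2)+\bar J(h^-/2)$. It changes the flux integral by at most $\int_{h^-}^\infty\bar J$. By Lemma \ref{steep}, {\bf (J3)} and $W=O(L)$, both errors are at most $Ce^{-\nu t}$. Take $\beta\le\nu$. Since $T\ge L^2$ and $\mu=e^{\lambda L}$, both errors are $o(\delta(t)/\mu)$ as $\mu\to\infty$, uniformly in $t\ge T$. Hence
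\begin{align*}
u^-_t-dJ*u^-+du^--f(u^-)\le{}&\beta\delta\phi-\tfrac12B\delta|\phi'|\\
&-\big[f((1-\delta)\phi)-(1-\delta)f(\phi)\big]+o(\delta/\mu).
\end{align*}
The bracket is again nonnegative, and at least $k\delta\phi$ where $\phi\ge1-\eta$. Elsewhere $|\phi'|\ge\nu_\eta\max\{\phi,1/\mu\}$. So the right side is nonpositive for large $B$. Finally
\[
\mu\int_0^\infty\bar J(s)u^-(t,h^--s)\,ds\ge(1-\delta)c-o(\delta)\ge(h^-)'.
\]

Thus $(u^+,-h^+,h^+)$ and $(u^-,-h^-,h^-)$ satisfy the equations of \eqref{fb} with the inequalities of an upper and a lower solution. They are ordered with $u_\mu$ at time $T$. By the comparison principle \cite[Theorem 3.1]{CDLL}, this order persists for $t\ge T$. Since $|h^\pm(t)-H(t)|\le(1+B/\beta)\delta_0$, the lemma follows. (We decrease $\delta_*$ so that $C_*\delta_*<1$.)
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The claim about $Z$ is Lemma \ref{Z}. By \eqref{BD},
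\begin{equation}\label{drift}
c_\mu t=c_*t-\frac{\pi^2\sigma^2t}{2\lambda L^2}+O\Big(\frac t{L^3}\Big).
\end{equation}
Fix $M>1$. For $t\le ML^2$, \eqref{k} and \eqref{drift} give $X_\mu(t)=c_*t+\xi(t)+O(1/L)$. So in this range (i) follows from Proposition \ref{front}, together with $u_\mu\le Ce^{-\lambda y}$ for $y\ge2t^{2/5}$. In the same way, (ii) follows from Proposition \ref{boundary} for $L^2/M\le t\le ML^2$.

It remains to treat $t\ge ML^2$, for a large $M$ of our choice. Let $\epsilon>0$ be small. From here on, constants do not depend on $\epsilon$ or $M$. Choose $M$ so large that
\[
\sum_{n\ge2}n^2e^{-(n^2-1)\pi^2\sigma^2M/2}\le\epsilon,\qquad M\sqrt M\ge1 .
\]
Put
\[
T=ML^2,\qquad k=2\pi^2ZL^{-3}e^{-\pi^2\sigma^2M/2},\qquad \xi=\lambda^{-1}\ln k=O(\ln L).
\]
Since $|\sin n\theta|\le n\sin\theta$ on $[0,\pi]$, the three ratios
\[
\frac{k_+(T)}k,\qquad\frac{k_-(T)}k,\qquad\frac{ZG(T,y)}{k\frac L\pi\sin\frac{\pi y}L}
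\]
are within $\epsilon$ of $1$. By \eqref{W}, $\ell_*=W+\xi+O(\epsilon)$ at time $T$ for large $\mu$.

Let $R=T^{2/5}$, which is of order $L^{4/5}$. We compare $u_\mu(T,\cdot)$ with $\Phi(y-\xi)$ on $x\ge0$, using Lemma \ref{zones}.
\begin{itemize}
\item For $y\le2R$, Proposition \ref{front} applies.
\item For $2R\le y\le L-R$, Proposition \ref{edge} applies.
\item For $y\ge L-R$, Proposition \ref{boundary} applies.
\end{itemize}
In the first two zones, the two functions agree up to a factor $1+O(\epsilon)$ and a shift $O(\epsilon)$. In the third, both $v(T,y)/k$ and $e^{\lambda y}\Phi(y-\xi)/k$ agree with $V(W+\xi-y)$ up to such a factor, such a shift, and an additive error $o(1)$. They vanish for $y\ge W+\xi+O(\epsilon)$. Since $e^{\lambda z}V(z)$ is nondecreasing and $\inf_{z\ge\epsilon}V>0$, a further shift by $\epsilon$ absorbs the additive errors. Therefore, for large $\mu$ and all $x\ge0$,
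\[
(1-C\epsilon)\phi_\mu(x-H_++C\epsilon)\le u_\mu(T,x)\le(1+C\epsilon)\phi_\mu(x-H_+-C\epsilon),
\]
where $H_+=c_*T+\xi+W$.

The same argument applies to $u_0(-x)$, with some constant $Z_->0$ in place of $Z$. It gives the reflected inequalities for $x\le0$, with $H_-=H_++\lambda^{-1}\ln(Z_-/Z)$. On bounded sets, $u_\mu(T,\cdot)$ and these profiles are within $O(\epsilon)$ of $1$. So \eqref{trap} holds at time $T$ with
\[
x_0=\tfrac12(H_+-H_-),\qquad H=\tfrac12(H_++H_-),\qquad \delta_0=C\epsilon .
\]

By Lemma \ref{stable}, \eqref{trap} holds for all $t\ge T$ with $\delta=O(\epsilon)$. As $u_\mu$ is positive exactly in $(g_\mu,h_\mu)$, and $\Phi\to\phi_*$ uniformly, we obtain for large $\mu$ and all $t\ge T$
\begin{gather*}
h_\mu(t)=H_++c_\mu(t-T)+O(\epsilon),\\
\sup_{x\ge0}\big|u_\mu(t,x)-\phi_*\big(x-H_++W-c_\mu(t-T)\big)\big|=O(\epsilon).
\end{gather*}
By \eqref{drift},
\[
H_+-W-c_\mu T=\lambda^{-1}\ln(2\pi^2Z/L^3)+o(1),
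\]
and by \eqref{W}, $W=\lambda^{-1}\ln(\mu/\gamma)+o(1)$. Also $\Theta_\pm(\sigma^2t/L^2)=2\pi^2(1+O(\epsilon))$ for $t\ge T$. So (i) and (ii) hold for $t\ge T$ with error $O(\epsilon)$. Since $\epsilon$ is arbitrary, the theorem is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Formula \eqref{lag} follows from \eqref{E} and \eqref{drift}. Since $\mathcal E(0^+)=1$, it shows that $X_\mu(t)\to X_\infty(t)$ as $\mu\to\infty$ for fixed $t$. Letting $\mu\to\infty$ in Theorem \ref{thm1}(i), and using Proposition \ref{known}(iii), we obtain the statement on $U$.

The profile $\phi_*$ is monotone, uniformly continuous and nonconstant. So $u_\mu(t_\mu,\cdot)-U(t_\mu,\cdot)\to0$ uniformly on $[0,\infty)$ exactly when $X_\infty(t_\mu)-X_\mu(t_\mu)\to0$. The function $-\ln\mathcal E(s)$ is continuous and positive, tends to $0$ as $s\to0$, and is asymptotic to $\pi^2s/2$ as $s\to\infty$. With $s=\sigma^2t_\mu/L^2$, the error in \eqref{lag} is $O(s/L)$. Hence the difference tends to $0$ if and only if $s\to0$.
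\end{proof}

\end{document}
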